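\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}

\title{A short proof of diffusive mixing for long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mitsche and Scali proved that the random walk on the giant component of
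supercritical long-range percolation in a box of side length $n$ in $\Z^d$, with
connection probabilities of order $\|x-y\|^{-s}$ and $s>\min\{d+2,2d\}$, has
mixing time of order $n^2$. We give a short proof of their theorem. The upper
bound comes from a Sobolev inequality, which we transfer from the lattice to the
giant component by H\"older's inequality. One tour of a spanning forest replaces
their multi-scale allocation, and no isoperimetric estimate on the cluster is
needed.
\end{abstract}
\maketitle

\section{Introduction}

The mixing time of a random walk is sensitive to the bottlenecks of the graph on
which it moves. Percolation creates many local bottlenecks, and it is natural to
ask whether they slow the walk down. For supercritical nearest-neighbour
percolation they do not change the order of the mixing time: the giant component
of a box of side length $n$ mixes in time of order $n^2$, as the box does
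\cite{BM,MR}. The analogous statement holds for random geometric graphs
\cite{HS,KMM}.

In long-range percolation (LRP), any two vertices may be joined, with a
probability that decays as a power of their distance. Slow decay changes both
graph distances \cite{Biskup} and the behaviour of the walk \cite{BBY,CS}. For
fast decay, Mitsche and Scali \cite{MS} recently showed that the mixing time is
again of order $n^2$. Their result covers the whole supercritical phase, where
nearest-neighbour edges may be missing and parts of the giant component may be
attached by long edges alone. The purpose of this paper is to give a simpler
proof.

\subsection{Model and main results}
Let $d\ge1$, $s>d$ and $\beta>0$. Each pair $\{x,y\}$ of distinct points of
$\Z^d$ is an open edge with probability $\pp(x-y)$, independently of the other
pairs. Here $\pp$ is invariant under the symmetries of the lattice and
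\begin{equation}\label{eq:p}
  \pp(x)\sim\beta\|x\|^{-s}\qquad\text{as }\|x\|\to\infty .
\end{equation}
For $d\ge2$ we assume that the model is supercritical in the usual sense:
$\pp=1-e^{-\beta J}$ for a kernel $J\colon\Z^d\to[0,\infty)$, and $\beta$ exceeds
the critical value $\beta_c(J)$. Other conventions are covered by
Remark~\ref{rem:conv}. For $d=1$ we assume, as in \cite{MS}, that $\pp(\pm1)=1$.
We write $\theta=\PP(0\leftrightarrow\infty)>0$.

Let $G_n$ be the graph of open edges on $\Lambda_n=[-n/2,n/2]^d\cap\Z^d$, and let
$\cC_1^{(n)}$ and $\cC_2^{(n)}$ be its largest and second largest components. On
a finite connected graph $(V,E)$, the constant speed random walk jumps at rate
one to a uniformly chosen neighbour. We denote its transition probabilities by
$p_t(x,y)$. Its stationary measure, Dirichlet form and mixing time are
\begin{gather*}
  \pi(x)=\frac{\deg(x)}{2|E|},\qquad
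  \cE(f)=\frac1{2|E|}\sum_{\{x,y\}\in E}(f(x)-f(y))^2,\\
  \Tmix=\inf\Big\{t\ge0\colon
  \max_{x\in V}\frac12\sum_{y\in V}|p_t(x,y)-\pi(y)|\le\frac14\Big\}.
\end{gather*}
The following is the main theorem of \cite{MS}.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $s>\min\{d+2,2d\}$. For every $\varepsilon>0$ there are
$c_\varepsilon,C_\varepsilon>0$ such that, for all large $n$, the mixing time of
$\cC_1^{(n)}$ satisfies
\[
  \PP\big(c_\varepsilon n^2\le\Tmix\le C_\varepsilon n^2\big)\ge1-\varepsilon .
\]
\end{thm}

For $d\ge2$ we obtain the upper bound from a Sobolev inequality.

\begin{thm}\label{thm:sob}
Let $d\ge2$, $s>d$ and $r=10d/(5d-2)>2$. For every $\varepsilon>0$ there is
$C_\varepsilon$ such that, for all large $n$, with probability at least
$1-\varepsilon$,
\[
  \|f-\pi(f)\|_{L^r(\pi)}^2\le C_\varepsilon n^2\,\cE(f)
  \qquad\text{for all }f\colon\cC_1^{(n)}\to\mathbb{R}.
\]
\end{thm}

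\begin{obs}
In particular, for $d\ge2$ the upper bound in Theorem~\ref{thm:main} holds for
every $s>d$. The isoperimetric inequality \cite[Theorem~1.2]{MS}, through which
that paper reaches the upper bound, is neither used nor reproved here.
\end{obs}

\subsection{Overview of the proof and related work}
The upper bound in \cite{MS} starts from the isoperimetry of the model with its
long edges removed, which is derived from \cite{Pete}. The remaining vertices are
then allocated to boxes by a multi-scale construction inspired by \cite{CS}, with
different scales for $s<2d$ and $s\ge2d$. This leads to an isoperimetric
inequality for the full giant component, and to the mixing time via \cite{LK}.
The allocation has to be sharp in every box, since no logarithmic factor may be
lost.

We keep the idea of building a skeleton from short edges and attaching the other
vertices by long ones, but we only need estimates \emph{on average} over
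$\Lambda_n$. The Sobolev inequality on the lattice has room to spare in its
exponents. By H\"older's inequality, a random weight with bounded moments uses up
a little of this room and costs only a constant factor.

There are two steps. First, we use the short edges to give each site $x$ a nearby
\emph{anchor} $\phi(x)$ in the giant component, so that the anchors of
neighbouring sites are joined locally. The lattice inequality then controls
$f\circ\phi$. Second, we call $x$ \emph{marked} if the long edge $\{x,\phi(x)\}$
is open; at such a vertex, $f$ is close to $f\circ\phi$. Before revealing the
marks, we order each component of the rest of the graph cyclically, by touring a
spanning tree. Every vertex then follows its tour to the next mark. The wait is
short, because the marks are fresh randomness. There is no congestion to
estimate, because moving $k$ steps along the tours is a permutation.

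The first step follows Armstrong and Dario \cite[Section~3]{AD}, who prove a
Sobolev inequality on Bernoulli clusters by coarsening a function to the whole
lattice. Absorbing random weights by H\"older's inequality is familiar from the
random conductance model \cite{ADS}, and our blocks are a standard
renormalisation, as in \cite{AP}. The cyclic order is the one that shows that the
cube of a connected graph is Hamiltonian \cite{Sek,Kar}. Its use in the second
step appears to be new. The lower bound comes from a test function for the
spectral gap, a standard method used for instance in \cite{HS}; for $d=1$ our
test function adapts the cut-point idea of \cite{BBY}. We quote three percolation
results, all stated in Section~\ref{sec:perc}, and prove everything else.

\medskip
\noindent\textbf{Notation.}
We write $\Lambda=\Lambda_n$ and $\cC=\cC_1^{(n)}$, and $\deg$ is the degree in
$G_n$. Lengths and distances in $\Z^d$ refer to the maximum norm $|\cdot|$. Two
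sites are \emph{lattice neighbours} if they differ by a unit coordinate vector.
For $g\colon\Lambda\to\mathbb{R}$, let $\bar g$ be its average over $\Lambda$, and
set
\[
  \|g\|_a=\Big(\frac1{|\Lambda|}\sum_{x\in\Lambda}|g(x)|^a\Big)^{1/a},
  \qquad \nabla g(x)=\max_y|g(y)-g(x)|,
\]
where $y$ ranges over the lattice neighbours of $x$ in $\Lambda$. The positive
constants $c,C$ depend only on the model and on fixed exponents, and may vary
between occurrences. We write w.h.p.\ for ``with probability tending to one as
$n\to\infty$''.

\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:prelim} contains the quoted results and some elementary lemmas,
and Section~\ref{sec:lower} the lower bound. We construct the anchors in
Section~\ref{sec:trunc} and the tours in Section~\ref{sec:prep}. They are combined
in Section~\ref{sec:upper} to prove the upper bound. Dimension one is treated in
Section~\ref{sec:d1}; until then, $d\ge2$.

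\section{Preliminary results}\label{sec:prelim}

\subsection{Percolation estimates}\label{sec:perc}
Our only input on LRP is the following law of large numbers, on which \cite{MS}
also relies. It rests on the truncation theorems of \cite{Berger,Baumler}.

\begin{thm}[{\cite[Theorem~1.8 and Remark~1.5]{Baumler}}]\label{thm:lln}
For supercritical LRP with $d\ge2$ and $s>d$, and for every $\varepsilon>0$,
w.h.p.\ $|\cC_1^{(n)}|\ge(\theta-\varepsilon)|\Lambda_n|$.
\end{thm}

\begin{obs}\label{rem:conv}
Supercriticality enters only through $\theta>0$ and this conclusion, so our proof
does not depend on how the model is parametrised. The conclusion also holds when
only the nearest-neighbour probability is varied \cite[Theorem~1.10]{Baumler},
and it is trivial when that probability is one. It holds as well if $\pp<1$ and
$t\pp$ percolates for some $t<1$: take $\beta J=-\log(1-\pp)$ and use
$1-(1-\pp)^t\ge t\pp$.
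\end{obs}

Now suppose that each site of $\Z^d$ is randomly declared good or bad. Call a
cube $Q$ \emph{dense} if it contains a set of more than $\frac23|Q|$ good sites
that is connected through lattice neighbours. In that case, let $K(Q)$ be the
largest such set. We use two classical facts.

\begin{thm}\label{thm:dense}
Let $d\ge2$.
\begin{enumerate}
\item \cite[Theorem~1.1]{DP} There is $p<1$ such that, in Bernoulli site
percolation with parameter $p$, a cube of side length $k$ fails to be dense with
probability at most $Ce^{-ck^{d-1}}$.
\item \cite[Theorem~0.0]{LSS} For every $p<1$ there is $\delta>0$ with the
following property. If each site is good with probability at least $1-\delta$,
and the states on any two sets at distance at least $3$ are independent, then the
good sites stochastically dominate Bernoulli site percolation with parameter $p$.
\end{enumerate}
\end{thm}

\subsection{Functional inequalities and mixing}
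The next lemma is standard. Its second part is Nash's argument; see \cite{DSC}.

\begin{lem}\label{lem:mix}
Consider the walk on a finite connected graph $(V,E)$.
\begin{enumerate}
\item For every non-constant $f$,
\[
  \Tmix\ge\log2\cdot
  \frac{\min_{a\in\mathbb{R}}\sum_{x\in V}(f(x)-a)^2}
       {\sum_{\{x,y\}\in E}(f(x)-f(y))^2}.
\]
\item If $r>2$ and $\|f-\pi(f)\|_{L^r(\pi)}^2\le S\,\cE(f)$ for all $f$, then
$\Tmix\le C_rS$, where $C_r$ depends only on $r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\lambda$ be the spectral gap and $\psi$ a corresponding eigenfunction.
Evaluating $e^{-\lambda t}\psi(x)=\sum_y(p_t(x,y)-\pi(y))\psi(y)$ at a maximum
point of $|\psi|$ gives $\Tmix\ge\lambda^{-1}\log2$. Now use
$\lambda\le\cE(f)/\mathrm{Var}_\pi(f)$ and $\deg\ge1$.

(2) Fix $x$, and set $u_t=p_t(x,\cdot)/\pi-1$, $I(t)=\|u_t\|_{L^2(\pi)}^2$ and
$\alpha=1-2/r$. Since $\|u_t\|_{L^1(\pi)}\le2$, interpolation between $L^1$ and
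$L^r$ gives $I^{1+\alpha}\le4^\alpha\|u_t\|_{L^r(\pi)}^2$. As $\pi(u_t)=0$, it
follows that
\[
  I'=-2\cE(u_t)\le-2\cdot4^{-\alpha}S^{-1}I^{1+\alpha},
  \qquad\text{whence}\qquad I(t)\le4\Big(\frac S{2\alpha t}\Big)^{1/\alpha}.
\]
The total variation distance at time $t$ is at most $\frac12I(t)^{1/2}$.
\end{proof}

\subsection{Auxiliary lemmas}

\begin{lem}\label{lem:second}
We have $|\cC_2^{(n)}|/|\Lambda_n|\to0$ in probability.
\end{lem}

\begin{proof}
Let $\theta_k$ be the probability that the cluster of the origin in $\Z^d$ has at
least $k$ vertices, so that $\theta_k\downarrow\theta$. Counting the vertices of
$\Lambda_n$ that lie in such clusters gives
$\EE[|\cC_1^{(n)}|+|\cC_2^{(n)}|]\le2k+\theta_k|\Lambda_n|$. On the other hand,
$\EE|\cC_1^{(n)}|\ge(\theta-o(1))|\Lambda_n|$ by Theorem~\ref{thm:lln}. Let
$n\to\infty$ and then $k\to\infty$.
\end{proof}

We recall the Sobolev inequality on the full box, with its usual proof.

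\begin{lem}\label{lem:lattice}
If $1\le a\le b<\infty$ and $\frac1a-\frac1b<\frac1d$, then
$\|g-\bar g\|_b\le Cn\|\nabla g\|_a$ for all $g\colon\Lambda\to\mathbb{R}$.
\end{lem}

\begin{proof}
Join any $x,y\in\Lambda$ by a simple lattice path in $\Lambda$ that stays within
bounded distance of the segment $[x,y]$. If this path visits $z\ne x$, then $y$
lies within distance $Cn/|x-z|$ of the line through $x$ and $z$. Given $x$ and
$z$, at most $Cn^d(1+|x-z|)^{1-d}$ paths from $x$ therefore visit $z$. Summing
increments along the paths and averaging over $y$, we get
\[
  |g(x)-\bar g|\le C\sum_{z\in\Lambda}(1+|x-z|)^{1-d}\,\nabla g(z).
\]
Let $\frac1t=1-\frac1a+\frac1b$, so that $t(d-1)<d$. The kernel $(1+|v|)^{1-d}$,
restricted to $|v|\le n$, has $\ell^t$ norm at most $Cn^{1-d/a+d/b}$. Young's
convolution inequality gives the claim after normalising the norms.
\end{proof}

The last lemma is the ordering of Sekanina and Karaganis \cite{Sek,Kar}, in the
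form that we need.

\begin{lem}\label{lem:tour}
For every finite graph $(V,E)$ there is a permutation $\sigma$ of $V$ whose
cycles are the vertex sets of the components, and such that, for all
$f\colon V\to\mathbb{R}$,
\[
  \sum_{x\in V}(f(\sigma x)-f(x))^2\le6\sum_{\{x,y\}\in E}(f(x)-f(y))^2 .
\]
\end{lem}

\begin{proof}
It suffices to treat a rooted tree with $m\ge1$ edges. Let $w_0,\dots,w_{2m}$ be
the depth-first walk from the root to itself, which crosses each edge once in
each direction. The steps $w_{2i-1}w_{2i}$, $1\le i\le m$, are exactly those from
odd to even depth, so they use each edge once. Let $x_i$ be the endpoint of the
$i$-th such step that is farther from the root, and let $x_0$ be the root. Then
$x_0,\dots,x_m$ lists each vertex once, and we let $\sigma$ be this cycle. Since
$x_i$ is visited at time $2i-1$ or $2i$, the walk splits into pieces of at most
three steps, each leading from some $x$ to $\sigma x$. Apply the Cauchy--Schwarz
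inequality to each piece.
\end{proof}

\section{The lower bound on the mixing time}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\ge2$, lower bound]
Here $s>d+2$. Apply Lemma~\ref{lem:mix}(1) on $\cC$, taking for $f$ the first
coordinate. The denominator has expectation at most
$|\Lambda|\sum_v|v|^2\pp(v)\le Cn^d$, so it is at most $Cn^d/\varepsilon$ with
probability at least $1-\varepsilon/2$. By Theorem~\ref{thm:lln}, w.h.p.\
$|\cC|\ge\theta|\Lambda|/2$. For large $n$ and every $a$, at most
$\theta|\Lambda|/4$ sites satisfy $|f(x)-a|\le\theta n/16$. The numerator is
therefore at least $cn^{d+2}$, and $\Tmix\ge c\varepsilon n^2$ with probability
at least $1-\varepsilon$.
\end{proof}

\section{The truncated model}\label{sec:trunc}

Given $N$, call a pair of sites \emph{short} if its length is at most $N$, and
\emph{long} otherwise. In this section we construct the anchors from the short
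edges.

\begin{prop}\label{prop:anchor}
There is $N$ such that, for all large $n$, the short edges of $G_n$ determine an
event $\cD$ and, on $\cD$, maps $\phi\colon\Lambda\to\Lambda$ and
$R\colon\Lambda\to\mathbb{N}$ with the following properties.
\begin{enumerate}
\item $\cD$ holds w.h.p., and $\PP(\cD\cap\{R(x)\ge k\})\le Ce^{-ck}$ for all $x$
and $k$.
\item If $x,y\in\Lambda$ are lattice neighbours, then $\phi(x)$ and $\phi(y)$ are
joined by a path in $G_n$ that stays within distance $R(x)$ of $x$.
\item The pair $e_x=\{x,\phi(x)\}$ is long, and $\pp(\phi(x)-x)\ge cR(x)^{-s}$.
\item The short edges of $G_n$ have a component with at least
$\theta|\Lambda|/4$ vertices that contains all the anchors $\phi(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
For odd $M$ and $z\in\Z^d$, let $B_z=Mz+\Lambda_M$ and $B_z^+=Mz+\Lambda_{3M}$.
Call $z$ \emph{good} if each of the open graphs induced on $B_z$ and on $B_z^+$
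has exactly one component with at least $\theta M^d/2$ vertices. We then denote
this component of $B_z$ by $H_z$. If $z$ and $z'$ are good lattice neighbours,
then $H_z$ and $H_{z'}$ are connected within $B_z^+$, by uniqueness.

By Theorem~\ref{thm:lln} and Lemma~\ref{lem:second}, the probability of being
good tends to one as $M\to\infty$. The boxes $B_z^+$ and $B_{z'}^+$ are disjoint
when $|z-z'|\ge3$. Being dense is an increasing event, so by
Theorem~\ref{thm:dense} we can fix $M$ such that every cube $Q$ of side length
$k$ satisfies
\begin{equation}\label{eq:dense}
  \PP(Q\text{ is not dense})\le Ce^{-ck}.
\end{equation}
Using \eqref{eq:p}, fix $N\ge3M$ such that $\pp(v)\ge c|v|^{-s}$ for $|v|>N$. Then
fix $k_0$ with $(1+1/k_0)^d\le2$ and $\frac23k_0^d>(2N+1)^d$.

The set $\Gamma=\{z\colon B_z^+\subseteq\Lambda\}$ is a cube, with
$M^d|\Gamma|\sim|\Lambda|$. Let $\cD$ be the event that $\Gamma$ is dense. For
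$x\in\Lambda$, let $z(x)$ be $x/M$ rounded, coordinate by coordinate, to the
nearest point of $\Gamma$. Then $|x-Mz(x)|\le3M$, and $|z(x)-z(y)|\le1$ for
lattice neighbours $x,y$. On $\cD$, let $\rho(x)$ be the least $k\ge k_0$ such
that all cubes $Q$ of side length at least $k$ with $z(x)\in Q\subseteq\Gamma$ are
dense. For large $n$, this is at most the side length of $\Gamma$. Set
\[
  R(x)=7M\max\{\rho(y)\colon y\in\Lambda,\ |y-x|\le1\}.
\]
For $k\ge k_0$, \eqref{eq:dense} gives
$\PP(\cD\cap\{\rho(x)>k\})\le\sum_{j\ge k}Cj^de^{-cj}$, and (1) follows.

Choose a cube $Q_x\subseteq\Gamma$ of side length $\rho(x)$ containing $z(x)$.
Then choose $\phi(x)$ in $\bigcup_{z\in K(Q_x)}H_z$ with $|\phi(x)-x|>N$, which is
possible because this set has more than $\frac23k_0^d$ elements. Both choices are
made by a fixed rule, so that only short edges have been used. We claim that
\begin{equation}\label{eq:nested}
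  K(Q_x)\subseteq K(Q)\qquad\text{for every cube }Q\text{ with }
  Q_x\subseteq Q\subseteq\Gamma .
\end{equation}
Indeed, pass from $Q_x$ to $Q$ through nested cubes whose side lengths increase
by one. All of them are dense. Two consecutive cubes $Q'\subset Q''$ satisfy
$|Q''|\le2|Q'|$, and so $|K(Q')|+|K(Q'')|>|Q''|$. Hence $K(Q')$ meets $K(Q'')$
and is contained in it.

Let $x,y$ be lattice neighbours and $\ell=\max\{\rho(x),\rho(y)\}$. Some cube
$Q\subseteq\Gamma$ of side length at most $2\ell$ contains both $Q_x$ and $Q_y$.
By \eqref{eq:nested}, $\phi(x)$ and $\phi(y)$ lie in $\bigcup_{z\in K(Q)}H_z$.
This set is connected by short edges within $\bigcup_{z\in Q}B_z^+$, which lies
in $\Lambda$ and within distance $7M\ell\le R(x)$ of $x$. This proves (2). In
particular $N<|\phi(x)-x|\le R(x)$, which gives (3). Finally, \eqref{eq:nested}
with $Q=\Gamma$ gives (4), because $\bigcup_{z\in K(\Gamma)}H_z$ has at least
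$\theta M^d|\Gamma|/3$ vertices.
\end{proof}

\section{Preparation for the upper bound}\label{sec:prep}

We work on $\cD$. Call $x\in\Lambda$ \emph{marked} if $e_x$ is open. Let $G^-$ be
the graph on $\Lambda$ obtained from $G_n$ by deleting all the open $e_x$. Let
$\sigma$ be the permutation given by Lemma~\ref{lem:tour} for $G^-$, chosen by a
fixed rule. Set $U_0=\Lambda$ and, for $k\ge1$,
\[
  U_k=\{x\in\Lambda\colon x,\sigma x,\dots,\sigma^{k-1}x
  \text{ are distinct and unmarked}\}.
\]
The following proposition takes the place of the allocation theorem of \cite{MS}.

\begin{prop}\label{prop:tour}
For all large $n$ and all $k\ge0$,
\begin{equation}\label{eq:U}
  \EE\big[|U_k|\one_\cD\big]\le C|\Lambda|\exp\big(-ck^{1/(s+1)}\big).
\end{equation}
Moreover, w.h.p.\ $\cD$ holds, all anchors lie in $\cC$, and every cycle of
$\sigma$ in $\cC$ contains a marked vertex.
\end{prop}

\begin{proof}
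Reveal the short edges, which determine $\cD$, $\phi$ and $R$. Then reveal all
long pairs other than the $e_x$, which determines $\sigma$. Let $\cF$ be the
information obtained. Given $\cF$, the distinct pairs among the $e_x$ are open
independently, and $e_x$ is open with probability $h(x)\ge cR(x)^{-s}$.

Let $k\ge1$. A given pair equals $e_x$ for at most two vertices $x$. Thus, if
$x,\dots,\sigma^{k-1}x$ are distinct,
\[
  \PP(x\in U_k\mid\cF)\le\exp\Big(-\frac12\sum_{j=0}^{k-1}h(\sigma^jx)\Big)
  \le\frac1k\sum_{j=0}^{k-1}\exp\Big(-\frac k2h(\sigma^jx)\Big),
\]
by convexity. If they are not distinct, the left-hand side is zero. Summing over
$x$, and using that each $\sigma^j$ is a permutation, we find
\[
  \EE\big[|U_k|\bigm|\cF\big]\le\sum_{x\in\Lambda}\exp\big(-ckR(x)^{-s}\big).
\]
Now \eqref{eq:U} follows from Proposition~\ref{prop:anchor}(1), by separating the
cases $R(x)<k^{1/(s+1)}$ and $R(x)\ge k^{1/(s+1)}$.

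By Proposition~\ref{prop:anchor}(4), the anchors lie in one component $H$ of
$G^-$, and $|H|\ge\theta|\Lambda|/4$. By Lemma~\ref{lem:second}, w.h.p.\
$H\subseteq\cC$. In that case, every other component of $G^-$ in $\cC$ is
incident to some open $e_x$. Since $\phi(x)\in H$, this component contains the
marked vertex $x$. Finally, if $H$ has no marked vertex, then $U_k\ne\emptyset$
for $k=\lceil\theta|\Lambda|/4\rceil$. By \eqref{eq:U}, the probability of this
tends to zero.
\end{proof}

\section{The Sobolev inequality and the upper bound on the mixing time}
\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
Let $q=5d$, and define $r_j$ by $1/r_j=1/2-j/q$ for $-1\le j\le3$. Thus $r_0=2$,
$r_1=r$, and H\"older's inequality reads
\begin{equation}\label{eq:holder}
  \|g_1g_2\|_{r_{j-1}}\le\|g_1\|_q\,\|g_2\|_{r_j}\qquad(0\le j\le3).
\end{equation}
All the random weights that we shall meet are controlled by the single variable
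\[
  W=\sum_{v\in\Z^d}\|\one_{\{R\ge|v|\}}\|_q+\sum_{k\ge0}\|\one_{U_k}\|_q
  +\|\deg\|_q\ \ge1,
\]
defined on $\cD$. Each degree is a sum of independent Bernoulli variables, so
$\EE e^{\deg(x)}\le\exp(2\sum_v\pp(v))<\infty$. Together with
Proposition~\ref{prop:anchor}(1), \eqref{eq:U} and Jensen's inequality, this gives
$\EE[W\one_\cD]\le C$. Hence, for large $n$, with probability at least
$1-\varepsilon$ we have both $W\le C/\varepsilon$ and the event in
Proposition~\ref{prop:tour}. The rest of the argument is deterministic.

Let $f\colon\cC\to\mathbb{R}$, extended by zero to $\Lambda$, and put
\[
  g=f\circ\phi,\qquad
  Df(x)=\Big(\sum_{y\colon\{x,y\}\in G_n}(f(y)-f(x))^2\Big)^{1/2},
\]
with $Df=0$ outside $\Lambda$.

\smallskip
\noindent\emph{Step 1: the anchors.}
Summing the increments of $f$ along a simple path as in
Proposition~\ref{prop:anchor}(2), we get
\[
  \nabla g(x)\le\sum_{v\in\Z^d}\one_{\{R(x)\ge|v|\}}\,Df(x+v).
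\]
By \eqref{eq:holder}, $\|\nabla g\|_{r_{-1}}\le W\|Df\|_2$. Since
$1/r_{-1}-1/r_3=4/q<1/d$, Lemma~\ref{lem:lattice} yields
\begin{equation}\label{eq:step1}
  \|g-\bar g\|_{r_3}\le CWn\|Df\|_2 .
\end{equation}

\noindent\emph{Step 2: the tours.}
Let $w=|f\circ\sigma-f|+Df$ and $u=w+|g-\bar g|$. Lemma~\ref{lem:tour} gives
$\|w\|_2\le3\|Df\|_2$. Since $\ell^{r_3}$ norms are at most $\ell^2$ norms, we
also have $\|w\|_{r_3}\le|\Lambda|^{3/q}\|w\|_2\le Cn\|w\|_2$. With
\eqref{eq:step1}, this shows that $\|u\|_{r_3}\le CWn\|Df\|_2$.

For $x\in\cC$, let $\tau\ge0$ be the least integer such that $y=\sigma^\tau x$ is
marked. The edge $\{y,\phi(y)\}$ is open, so $|f(y)-g(y)|\le Df(y)$. Therefore
\[
  |f(x)-\bar g|\le\sum_{k=0}^{\tau-1}|f(\sigma^{k+1}x)-f(\sigma^kx)|
  +Df(y)+|g(y)-\bar g|\le\sum_{k=0}^{\tau}u(\sigma^kx).
\]
Moreover, $x\in U_k$ for all $k\le\tau$. Hence $F=|f-\bar g|\one_\cC$ satisfies
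$F\le\sum_{k\ge0}\one_{U_k}\cdot(u\circ\sigma^k)$. Composition with a permutation
preserves norms, so \eqref{eq:holder} gives
\begin{equation}\label{eq:step2}
  \|F\|_{r_2}\le\sum_{k\ge0}\|\one_{U_k}\|_q\,\|u\|_{r_3}\le CW^2n\|Df\|_2 .
\end{equation}

\noindent\emph{Step 3: the degrees.}
The total degree $m$ of $\cC$ satisfies $\theta|\Lambda|/4\le m\le W|\Lambda|$.
The lower bound gives $\pi\le C\deg/|\Lambda|\le C\deg^r/|\Lambda|$, so that
\[
  \|f-\pi(f)\|_{L^r(\pi)}\le2\|F\|_{L^r(\pi)}\le C\|F\deg\|_{r_1}
  \le CW\|F\|_{r_2}.
\]
The upper bound gives $\|Df\|_2^2=2m\,\cE(f)/|\Lambda|\le2W\cE(f)$. Combining
these with \eqref{eq:step2}, we conclude that
\[
  \|f-\pi(f)\|_{L^r(\pi)}^2\le CW^7n^2\,\cE(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\ge2$, upper bound]
Apply Lemma~\ref{lem:mix}(2) to the inequality of Theorem~\ref{thm:sob}.
\end{proof}

\section{The one-dimensional model}\label{sec:d1}

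\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=1$]
Now $s>2$ and all unit edges are open, so $\cC=\Lambda$. By the Cauchy--Schwarz
inequality along these edges,
\[
  \max_x|f(x)-\pi(f)|^2\le n\sum_{j,\,j+1\in\Lambda}(f(j+1)-f(j))^2
  \le nm\,\cE(f),
\]
where $m$ is the total degree. Since $\EE m\le Cn$, we have $m\le Cn/\varepsilon$
with probability at least $1-\varepsilon/2$. The upper bound follows from
Lemma~\ref{lem:mix}(2), say with $r=3$.

For the lower bound, choose $N$ with $\sum_{k>N}k\pp(k)\le\varepsilon/8$. Call a
unit edge \emph{bridged} if an open edge longer than $N$ passes over it. This has
probability at most $\varepsilon/8$. So, with probability at least
$1-\varepsilon/2$, at most $n/4$ unit edges of $\Lambda$ are bridged. Let $f(x)$
be the number of unbridged unit edges of $\Lambda$ to the left of $x$. For large
$n$, this function takes at least $n/2$ distinct integer values, and so
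$\min_a\sum_x(f(x)-a)^2\ge cn^3$. It does not change across open edges longer than
$N$, and it changes by at most $N$ across each of the other edges, of which there
are at most $N|\Lambda|$. Lemma~\ref{lem:mix}(1) gives $\Tmix\ge cN^{-3}n^2$.
\end{proof}

\end{document}
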